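\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak\medskip}
\newenvironment{result}[1]{\begin{quote}\textbf{\underline{#1}:} }{\end{quote}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Which Extra Dimensions Have a\\[0.5em] Stable Kaluza-Klein Tower?}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In flat extra dimensions, KK-number conservation prevents a Kaluza-Klein (KK) mode from decaying at tree level into two lighter modes of its tower. We prove converses of this statement for gauge bosons and gravitons, with an arbitrary warp factor. In any number of dimensions, and allowing for branes and singularities, a stable tower forces the internal metric (in the conformal frame) to have non-negative sectional curvature. That metric is moreover either flat or of positive scalar curvature at every regular point. Hence every non-flat Calabi-Yau or $G_2$ compactification has open decay channels. Among all metrics and warp factors on a toroidal orbifold, only the flat unwarped ones are stable. In five dimensions we classify the stable backgrounds of finite conformal length. Apart from flat space, they are soft walls whose modes are classical or exceptional Jacobi polynomials.
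\end{abstract}
\end{titlepage}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The oldest compactification already displays the property we wish to study. On Klein's circle~\cite{Klein}, the mode with $n$ units of momentum has mass $|n|/R$. Momentum is conserved at each vertex, and $|n_1+n_2|\le|n_1|+|n_2|$. A KK mode therefore never has phase space to split into two others. The same holds on the flat interval of Universal Extra Dimensions (UED)~\cite{ACD}, where cubic vertices obey $n_1\pm n_2\pm n_3=0$, and on flat orbifolds such as the chiral square~\cite{DP}.

Pont\'on's lectures~\cite{Ponton} develop the KK decomposition for an arbitrary warp factor, but obtain this selection rule (in their Section 3.1) from the explicit sines and cosines of flat space. How much of the geometry does the rule determine? A general background has no KK number, but the kinematic content of the rule still makes sense. Let $g_{ijk}$ be the overlap integral of three KK wavefunctions. We call the tower \textit{stable} if
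\begin{equation}
g_{ijk}=0 \qquad\text{whenever}\qquad m_k>m_i+m_j~.
\label{stable}
\end{equation}
Our only technical assumption is that the wavefunctions grow at most like a power of the mass. We find the following.
\begin{itemize}
\item \textit{Stability constrains the curvature at every point.} The internal metric, in the conformal frame, has non-negative sectional curvature. It is either flat or has positive scalar curvature on its whole regular part (Theorem 1). No symmetry, field equation or energy condition is assumed.
\item \textit{Stability characterizes UED.} On any toroidal orbifold, the tower is stable if and only if the metric is flat and unwarped. The same holds on any closed manifold whose scalar curvature fails to be positive at even one point, which covers all Ricci-flat spaces (Theorem 2).
\item \textit{In 5D the problem can be solved completely.} Theorem 3 gives a necessary and sufficient condition on the warp factor, for any interval of finite conformal length. With two regular branes only flat space survives. With soft walls there are further solutions. One of them has the UED spectrum with the first level removed.
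\end{itemize}

The closest earlier work, and the sources of the ideas we borrow, are these.
\begin{itemize}
\item Mohapatra, Nussinov and P\'erez-Lorenzana~\cite{MNP} pointed out that decays within the graviton tower change the astrophysical bounds on large extra dimensions. They also noted that Eq.~(\ref{stable}) extends from tori to coset spaces on which $m^2$ is a quadratic Casimir. This is a sufficient condition for stability, whereas we obtain necessary ones. Such decays are central to the dark dimension scenario~\cite{GMOV}, and their 5D rates have recently been computed in~\cite{LRR,Langhoff}. Sum rules for the $g_{ijk}$ on general manifolds were given in~\cite{BH}.
\item In spectral geometry, Sarnak~\cite{Sarnak}, Zelditch~\cite{Zelditch} and Wyman~\cite{Wyman} proved \textit{upper} bounds on the $g_{ijk}$ in the region where the triangle inequality fails. Schildkraut and Speciel~\cite{SS} deduce that a closed manifold is flat from the sparsity of the $g_{ijk}$, for instance when every product of two modes involves at most two modes. See also~\cite{GS}. Condition (\ref{stable}) is not a sparsity condition, and it does admit curved spaces.
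\item Lempert and Sz\H{o}ke~\cite{LS} showed that a manifold has non-negative curvature if the complex structure adapted to its geodesics~\cite{LS,GuSt} exists on the whole tangent bundle. Section~\ref{sec:jacobi} adapts their argument. The extremal function of Section~\ref{sec:complex} is of the kind studied in~\cite{Zelditch}. The new step is to derive the required positivity from the selection rule alone, without assuming that the metric is analytic or complete.
\item One-dimensional diffusion operators with a polynomial eigenfunction of every degree were classified by Bochner and Mazet~\cite{Bochner,Mazet}. Exceptional polynomials, which skip some degrees, were introduced in~\cite{GKM}. The local conditions in Theorem 3 are of the type found in~\cite{DG,CV}. Here the polynomial form of the modes is derived from stability.
\end{itemize}

Part 1 fixes the setting. Part 2 contains the tools, which describe KK wavefunctions along geodesics. In Part 3 we prove Theorems 1 and 2, and Part 4 treats five dimensions.

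\section{Part 1: Decays within a Kaluza-Klein Tower}

We write a warped background with $d$ extra dimensions as
\begin{equation}
ds^2=e^{-2A(y)}\left[\eta_{\mu\nu}dx^\mu dx^\nu-\gamma_{ab}(y)\,dy^ady^b\right]~.
\end{equation}
Gradients, geodesics and curvatures will always refer to $\gamma$. Let $X$ be the \textit{regular part} of the internal space, which is what remains when boundaries and singular points are deleted. We take $X$ connected, with $\gamma$ and $A$ smooth on it. It need not be complete.

The wavefunctions of the spin-1 modes of a bulk gauge field, and of the spin-2 modes of the metric, obey
\begin{equation}
Pf_n=m_n^2f_n~,\qquad Pf\equiv-\frac1w\,\nabla\cdot(w\nabla f)~.
\label{P}
\end{equation}
Here $w\propto e^{-dA}$ for gauge fields and $w\propto e^{-(d+2)A}$ for gravitons. A dilaton multiplying the gauge kinetic term can be absorbed in $w$. We normalize $d\mu=w\sqrt\gamma\,d^dy$ to unit total measure. The inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ are those of $L^2(d\mu)$, and $\|f\|_\infty=\sup_X|f|$.

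\head{Assumptions}

\begin{enumerate}
\item[i)] The boundary conditions define a non-negative self-adjoint extension of $P$ from the smooth functions with compact support in $X$, with a real orthonormal eigenbasis $f_n$.
\item[ii)] There are constants $C$ and $p$ such that, for all $y\in X$ and $m\ge0$,
\begin{equation}
\sum_{m_n\le m}f_n(y)^2\le C(1+m)^p~.
\label{tame}
\end{equation}
\end{enumerate}
By Eq.~(\ref{tame}), both $\|f_n\|_\infty$ and the number of modes grow at most like a power of the mass. The condition holds whenever the heat kernel is uniformly bounded by an inverse power of time at short times. This is the case, for smooth positive $w$, on closed manifolds, on their quotients by finite groups, and on compact manifolds with Neumann or Dirichlet boundaries. It also allows singular backgrounds, as Part 4 will show.

\head{Cubic Couplings}

The overlap integrals are
\begin{equation}
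g_{ijk}=\int_X\! d\mu\,f_if_jf_k~.
\end{equation}
In a non-abelian theory, the vertex of three KK vectors is (see e.g.~\cite{BH})
\begin{equation}
g_4f^{abc}\,g_{ijk}\left[\epsilon_i\!\cdot\!\epsilon_j\;\epsilon_k\!\cdot\!(p_i-p_j)+\text{cyclic}\right]~.
\end{equation}
The bracket does not vanish when the decay $k\to ij$ is kinematically open. If the parent is polarized along the decay axis and the daughters share a transverse linear polarization, it has magnitude $2|\vec p\,|$. For three KK gravitons, the terms with 4D derivatives carry $g_{ijk}$. Those with internal derivatives carry $\int d\mu\,f_k\nabla f_i\cdot\nabla f_j=\frac12(m_i^2+m_j^2-m_k^2)\,g_{ijk}$, so that amplitude is again proportional to $g_{ijk}$~\cite{BH,LRR,Langhoff}. Thus Eq.~(\ref{stable}) expresses the absence of tree-level two-body decays within the tower. It says nothing about decays to other fields.

We denote by $\A_m$ the complex span of the $f_n$ with $m_n\le m$, and by $\A$ the union of all the $\A_m$. Stability is equivalent to $\A_m\A_{m'}\subset\A_{m+m'}$.

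For the curvature theorem a weaker hypothesis suffices. We say that the tower is \textit{nearly stable} if there is a non-decreasing function $K(m)\ge m$ such that
\begin{equation}
g_{ijk}\neq0\quad\Longrightarrow\quad|m_k-m_j|\le K(m_i)~,
\qquad\text{and}\qquad \lim_{m\to\infty}\frac{K(m)}{m}=1~.
\label{nearly}
\end{equation}
A stable tower has $K(m)=m$. A tower whose decays release at most a fixed energy $Q$ has $K(m)=m+Q$.

\section{Part 2: Wavefunctions along Geodesics}

The physical idea is simple. A very heavy wave packet moves along a geodesic, and sees a light mode $f$ as a time-dependent potential. Each frequency in that potential induces transitions with the corresponding mass difference. A selection rule on mass differences therefore limits the frequencies of $f$ along every geodesic. We now make this precise, assuming Eq.~(\ref{nearly}) throughout.

\subsection{Wave Packets}

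Let $\sigma$ be a real smooth solution of $|\nabla\sigma|=1$ on a small open subset of $X$, for instance the signed distance from a hypersurface. The integral curves of $\nabla\sigma$ are geodesics, and we can prescribe the unit vector $\nabla\sigma$ at any one point. Let $b$ be smooth with compact support in this open set. For $E\ge1$ define
\begin{equation}
u_E=b\,e^{iE\sigma}~,\qquad h_E=\frac{P-E^2}{2E}~,\qquad E'=E+\sqrt E~.
\label{packet}
\end{equation}
Direct differentiation gives
\begin{equation}
h_E\left(b\,e^{iE\sigma}\right)=e^{iE\sigma}\left(D+\frac{P}{2E}\right)b~,
\qquad D=-i\nabla\sigma\cdot\nabla+\frac i2(P\sigma)~,
\label{transport}
\end{equation}
where $D$ is symmetric on compactly supported functions. Iterating, we get $\|h_E^ru_E\|\le C_r$ for every integer $r\geq 0$, uniformly in $E$.

Let $U_E$ be the orthogonal projection of $u_E$ on $\A_{E'}$. On a mode with $m_n>E'$, the eigenvalue of $h_E$ is at least $m_n-E\ge\sqrt{m_n/2}$. For these modes, therefore, $|\langle f_n,u_E\rangle|\le C_r(m_n/2)^{-r/2}$ for every $r$. Summing with the help of Eq.~(\ref{tame}), we obtain
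\begin{equation}
\|u_E-U_E\|_\infty=O(E^{-N})~,\qquad \|h_E^r(u_E-U_E)\|=O(E^{-N})
\label{tail}
\end{equation}
for all fixed $r$ and $N$.

\subsection{Continuation to Complex Distances}

\begin{result}{Lemma 1}
Let $f\in\A_m$, and let $v\neq0$ be a tangent vector to $X$. The function $t\mapsto f(\exp tv)$, defined for small real $t$, extends to an entire function $f^t(v)$ with
\begin{equation}
|f^t(v)|\le\|f\|_\infty\,e^{K(m)\,|v|\,|\im t|}~.
\label{type}
\end{equation}
It is smooth in $v$, and all its $v$-derivatives are entire in $t$.
\end{result}

\noindent\textit{Proof.} By rescaling $t$, it is enough to prove Eq.~(\ref{type}) for $|v|=1$. Take $\|b\|=1$ and consider, for real $t$,
\begin{equation}
F_E(t)=\left\langle e^{-ith_E}U_E\,,\,f\,e^{-ith_E}U_E\right\rangle~.
\end{equation}
This is a finite sum of exponentials with frequencies $(m_k^2-m_j^2)/2E$. By Eq.~(\ref{nearly}) these have modulus at most $K(m)E'/E$. On the real axis, $|F_E|\le\|f\|_\infty$. The Phragm\'en-Lindel\"of principle then gives
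\begin{equation}
|F_E(t)|\le\|f\|_\infty\exp\left[K(m)\,(E'/E)\,|\im t|\right]
\end{equation}
for all complex $t$. Using Eqs.~(\ref{transport}) and (\ref{tail}), together with $i[D,f]=\nabla\sigma\cdot\nabla f$, we also find as $E\to\infty$
\begin{equation}
F_E^{(n)}(0)=i^n\sum_{r=0}^n(-1)^r\binom nr\left\langle h_E^{n-r}U_E,\,f\,h_E^rU_E\right\rangle
\;\longrightarrow\;\int d\mu\,|b|^2\,(\nabla\sigma\cdot\nabla)^nf~.
\end{equation}
By Montel's theorem, these limits are the derivatives at the origin of an entire function obeying the bound (\ref{type}). Now choose $\nabla\sigma=v$ at the base point of $v$, and let $|b|^2d\mu$ shrink to a $\delta$-function there. Montel's theorem again gives an entire function obeying (\ref{type}), now with the same Taylor series as $f(\exp tv)$.

This holds for every unit vector. Cauchy's estimates thus bound the $n$-th derivative of $f$ along the geodesic by $n!\,e^{K(m)}\|f\|_\infty$ at each of its points. Hence $f(\exp tv)$ is analytic in $t$ and agrees with its Taylor series.

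For the dependence on $v$, work on a small closed ball of non-zero tangent vectors. Choose $\delta$ so that $\exp tv$ exists there for $|t|\le\delta$. Expand in Chebyshev polynomials,
\begin{equation}
f^t(v)=\sum_na_n(v)\,T_n(t/\delta)~.
\label{cheb}
\end{equation}
The $a_n$ are the Fourier cosine coefficients of the smooth function $f(\exp(\delta\cos\vartheta\,v))$, so each norm $\|a_n\|_{C^r}$ is bounded uniformly in $n$. By Eq.~(\ref{type}), the $\vartheta$ contour can be shifted arbitrarily far, so $\|a_n\|_{C^0}=O(\rho^{-n})$ for every $\rho$. The interpolation inequality $\|a\|_{C^r}^2\le C_r\|a\|_{C^0}\|a\|_{C^{2r}}$ gives the same decay for every $\|a_n\|_{C^r}$. The series (\ref{cheb}) therefore converges with all its $v$-derivatives, locally uniformly in $t$. \done

If $\varphi_s$ denotes the geodesic flow, uniqueness of the continuation implies
\begin{equation}
f^t(\lambda\,\varphi_sv)=f^{s+\lambda t}(v)~,\qquad\lambda>0~,\quad s\text{ real and small}~.
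\label{leaf}
\end{equation}
Only a short segment of the geodesic was used. It does not matter whether the geodesic later runs into a brane or a singularity.

\subsection{The Bound Is Attained}

The next lemma is where the condition $K(m)/m\to1$ enters.

\begin{result}{Lemma 2}
Let $v$ be a unit vector, $\Delta$ a non-empty open subset of the upper half-plane, and $\eta>0$. There exist $m>0$, $f\in\A_m$ with $\|f\|_\infty=1$, and $t\in\Delta$, such that
\begin{equation}
\ln|f^t(v)|\ge K(m)\,(\im t-\eta)~.
\end{equation}
\end{result}

\noindent\textit{Proof.} Choose $\sigma$ and $0\le b\le1$ so that $\sigma(\exp tv)=-t$ and $b(\exp tv)=1$ for $|t|\le\delta$. Set $f=U_E/\|U_E\|_\infty$ and $K=K(E')=E+o(E)$. By Eq.~(\ref{tail}),
\begin{equation}
e^{iEt}f^t(v)\longrightarrow1\qquad\text{uniformly on }[-\delta,\delta]~.
\label{one}
\end{equation}
By Lemma 1, the function $B(t)=e^{iKt}f^t(v)$ has modulus at most one in the upper half-plane. If the claim were false, we would have $|B|\le e^{-\eta K}$ on $\Delta$ for all large $E$.

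Take $t_0\in\Delta$ and let $G(t)=\ln|(t-\bar t_0)/(t-t_0)|$. For large enough $G_0$, the disc $\{G\ge G_0\}$ lies in $\Delta$. The maximum principle for bounded holomorphic functions gives $\ln|B|\le-\eta K\,G/G_0$ in the rest of the upper half-plane. Decrease $\delta$ so that the rectangle $|\re t|\le\delta$, $0\le\im t\le\delta$ misses the disc. On this rectangle $G$ is at least a positive constant times $\im t$. Since $K-E=o(E)$, there is a $c>0$ such that
\begin{equation}
\left|e^{iEt}f^t(v)\right|\le e^{-cE\im t}
\end{equation}
on the rectangle for large $E$. Deforming $[-\delta,\delta]$ to the other three sides, we get $\int_{-\delta}^\delta dt\,e^{iEt}f^t(v)=O(1/E)$. This contradicts Eq.~(\ref{one}). \done

\section{Part 3: Stability and Curvature}

\begin{result}{Theorem 1}
If the tower is nearly stable, and in particular if it is stable, then all sectional curvatures of $\gamma$ are non-negative on $X$. Moreover, either $\gamma$ is flat or its scalar curvature is positive at every point of $X$.
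\end{result}

\noindent The proof occupies the next two subsections.

\subsection{Complex Coordinates on Phase Space}
\label{sec:complex}

Fix a unit vector $v_0$ at a point $y_0\in X$. The mode expansion of a smooth compactly supported function converges in $L^2$ together with all its images under powers of $P$. By interior elliptic regularity, it converges in $C^1$ near $y_0$. Applying this to cut-off coordinate functions, we find real $q^1,\dots,q^d\in\A$ that form a coordinate system near $y_0$.

On the phase space $TX$, define
\begin{equation}
H=\tfrac12|v|^2~,\qquad\theta=\gamma_{ab}v^adq^b~,\qquad\omega=-d\theta~,\qquad
\Omega_t=dq^1_t\wedge\dots\wedge dq^d_t~,
\end{equation}
where $q^a_t\equiv(q^a)^t$. Let $t$ be real and small. Then $q^a_t$ are the coordinates of the point $\exp tv$, so every $f^t$ is a function of them. Likewise the pull-back $\varphi_t^*\theta=\theta+t\,dH$ is a combination of the $dq^a_t$. Thus, near $v_0$,
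\begin{equation}
df^t\wedge\Omega_t=0\quad(f\in\A)~,\qquad(\theta+t\,dH)\wedge\Omega_t=0~.
\label{wedge}
\end{equation}
By Lemma 1 both expressions are entire in $t$, so they vanish for all complex $t$.

The form $\Omega_t\wedge\overline{\Omega_t}$, evaluated at $v_0$, is real-analytic in $t$. It is non-zero for small imaginary $t\neq0$, because $q^a_t=q^a+tv^a+O(t^2)$. It is therefore non-zero on a dense open subset of the upper half-plane. Fix $t$ in this subset. The $q^a_t$ are then \textit{complex coordinates} on a neighborhood of $v_0$ in $TX$.

In these coordinates, Eq.~(\ref{wedge}) says that each $f^t$ is holomorphic and that $\theta+t\,dH$ is a $(1,0)$-form. Subtracting from the latter its complex conjugate leaves $2i\im t\,dH$. Hence
\begin{equation}
\partial H=\frac{\theta+t\,dH}{2i\im t}~,\qquad i\partial\bar\partial H=\frac{\omega}{2\im t}~.
\label{levi}
\end{equation}

We now show that this form is non-negative. The functions
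\begin{equation}
\psi_f=\frac{\ln|f^t|}{K(m)}~,\qquad f\in\A_m~,\quad m>0~,\quad\|f\|_\infty=1~,
\end{equation}
are plurisubharmonic, that is, subharmonic on every complex line. By Lemma 1, $\psi_f(v)\le|v|\im t$.

Conversely, consider any $v=\lambda_0\hat v$ near $v_0$, with $|\hat v|=1$. As $(\lambda,s)$ varies near $(\lambda_0,0)$, the vector $v'=\lambda\varphi_s\hat v$ stays near $v$, while $s+\lambda t$ covers an open subset of the upper half-plane. Also $\im(s+\lambda t)=|v'|\im t$. By Eq.~(\ref{leaf}) and Lemma 2, for each $\eta>0$, every neighborhood of $v$ contains a point $v'$ where some $\psi_f(v')\ge|v'|\im t-\eta$.

It follows that $|v|\im t$ is the upper semicontinuous regularization of $\sup_f\psi_f$. The regularized supremum of a family of plurisubharmonic functions, locally bounded above, is plurisubharmonic~\cite{Klimek}. So $|v|$ is plurisubharmonic, and so is $H$, which is a convex increasing function of $|v|$. If $\mathcal J$ denotes the complex structure, Eq.~(\ref{levi}) now gives
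\begin{equation}
\omega(V,\mathcal JV)\ge0\qquad\text{for every vector $V$ tangent to $TX$ at $v_0$}~.
\label{positive}
\end{equation}

\subsection{Geodesic Deviation}
\label{sec:jacobi}

Along the geodesic $\exp tv_0$, in a parallel orthonormal frame, the Jacobi equation reads $J''+R(t)J=0$. The $d\times d$ matrix $R$ is symmetric. For a unit vector $e\perp v_0$, the number $e\cdot R(0)e$ is the sectional curvature of the plane spanned by $e$ and $v_0$. Let $\sC$ and $\sS$ be the matrix solutions with $\sC(0)=\sS'(0)=1$ and $\sC'(0)=\sS(0)=0$. Then
\begin{equation}
Z(t)\equiv\sC^{-1}\sS=t+\tfrac13R(0)\,t^3+O(t^4)~.
\label{Z}
\end{equation}
The matrix $Z$ is symmetric because the Jacobi flow is symplectic.

A vector $V$ tangent to $TX$ at $v_0$ is a pair $(a,b)=(J(0),J'(0))$, and
$\omega\big((a,b),(a',b')\big)=a\cdot b'-b\cdot a'$. Write
\begin{equation}
dq_t(V)=\tilde\sC(t)\,a+\tilde\sS(t)\,b~.
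\end{equation}
By Lemma 1 the matrices $\tilde\sC$ and $\tilde\sS$ are entire. For small real $t$ they differ from $\sC$ and $\sS$ by a common invertible factor on the left, namely the change from the parallel frame to the coordinates $q^a$. Thus $Z=\tilde\sC^{-1}\tilde\sS$ is meromorphic in the whole $t$-plane.

Take $t$ as in the previous subsection, with $\det\tilde\sC(t)\neq0$. Then $\mathcal J$ acts as multiplication by $i$ on the combination $a+Zb$. For a real vector $e$, it maps $\big((\im Z)e,\,0\big)$ to $\big(-(\re Z)e,\,e\big)$. Eq.~(\ref{positive}) becomes
\begin{equation}
\im\zeta(t)\ge0~,\qquad\zeta(t)\equiv e\cdot Z(t)e~.
\end{equation}
This holds on a dense subset of the upper half-plane. Take $|e|=1$. Since $\zeta$ is meromorphic and non-constant, it is an open map. It therefore has no poles in the upper half-plane, and $\im\zeta>0$ there.

Put $\kappa=e\cdot R(0)e$ and consider
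\begin{equation}
\phi(t)=\frac1t-\frac1{\zeta(t)}=\frac\kappa3\,t+O(t^2)~.
\end{equation}
The function $\im\phi$ is harmonic in the upper half-plane and exceeds $\im(1/t)$. Its lower limit is thus non-negative at infinity and at every real $t\neq0$, and it tends to zero at $t=0$. By the minimum principle, $\im\phi\ge0$. If $\phi$ is not identically zero, its leading Taylor term must then be linear with a positive coefficient. We conclude that
\begin{equation}
\kappa\ge0~,\qquad\text{and}\qquad\kappa=0\quad\Longrightarrow\quad\zeta(t)\equiv t~.
\label{dichotomy}
\end{equation}
This proves the first statement of Theorem 1.

Suppose now that the scalar curvature vanishes at $y_0$. It is a sum of non-negative sectional curvatures, so $R(0)=0$ for every $v_0$. By Eq.~(\ref{dichotomy}) and the symmetry of $Z$, we have $\sS=t\,\sC$. Substituting in the Jacobi equation gives $\sC'=0$, hence $\sS=t$. Jacobi fields vanishing at $y_0$ are then the same as in flat space, along every geodesic from $y_0$. The exponential map is therefore an isometry near the origin, and $\gamma$ is flat near $y_0$. The zero set of the scalar curvature is thus open as well as closed. Since $X$ is connected, Theorem 1 follows. \done

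\noindent\textbf{\underline{Comment}:} if $\gamma$ violates the conclusion of Theorem 1, the open channels cannot all sit close to threshold. There is then an $\eta>0$ such that, for every $Q$, some $g_{ijk}\neq0$ has
\begin{equation}
m_k-m_i-m_j>\eta\,m_i+Q~.
\label{release}
\end{equation}
Otherwise each $\eta$ would have a $Q_\eta\ge0$ with no such channel, and $K(m)=\inf_\eta[(1+\eta)m+Q_\eta]$ would satisfy Eq.~(\ref{nearly}).

\subsection{Application: Rigidity of Universal Extra Dimensions}

Let $M$ be a closed connected manifold and $\Gamma$ a finite group acting on it, possibly trivial. Let $\gamma$ and $w>0$ be smooth and $\Gamma$-invariant on $M$. The tower on $M/\Gamma$ consists of the invariant eigenfunctions of $P$, as is appropriate for a field with a 0-mode. The regular part $X$ is connected and dense in $M/\Gamma$.

\begin{result}{Theorem 2}
Suppose that $M$ is diffeomorphic to a torus, or that the scalar curvature is non-positive at some point of $X$. Then the tower on $M/\Gamma$ is stable if and only if $\gamma$ is flat and $w$ is constant.
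\end{result}

\noindent The first case includes the chiral square $T^2/Z_4$. The second includes all Ricci-flat and all hyperbolic spaces.

\head{The Metric}

Assume stability. In the second case, flatness is immediate from Theorem 1. In the first, Theorem 1 gives non-negative Ricci curvature on $M$. By Bochner's formula, the $d$ independent harmonic 1-forms of the torus are then parallel, so $\gamma$ is again flat.

By Bieberbach's theorem, a flat $M/\Gamma$ can be written as $T/\Gamma'$. Here $T$ is a flat torus, and $\Gamma'$ is a finite group of isometries $y\mapsto O_gy+\tau_g$ with distinct linear parts $O_g$. If $w$ is constant, momentum conservation on $T$ and the triangle inequality give Eq.~(\ref{stable}). It remains to show that stability forces $w$ to be constant.

\head{The Warp Factor}

On $T$ we have $w^{1/2}Pw^{-1/2}=-\nabla^2+\mathcal V$, with $\mathcal V$ smooth. Let $k\neq0$ belong to the dual lattice. Acting on functions $w^{-1/2}e^{ik\cdot y}\alpha(y)$, the operator $h_{|k|}$ of Eq.~(\ref{packet}) transforms the amplitude $\alpha$ by
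\begin{equation}
\tilde h_k=-i\hat k\cdot\nabla+\frac{-\nabla^2+\mathcal V}{2|k|}~.
\end{equation}
Put $\alpha_s=e^{-is\tilde h_k}1$. Since $\tilde h_k1=\mathcal V/2|k|$, we have $\|\alpha_s-1\|_{L^2}\le C|s|/|k|$. A derivative $\partial^r\alpha_s$ of order $r\ge1$ vanishes at $s=0$. It obeys the same Schr\"odinger equation as $\alpha_s$, with a source $[\partial^r,\mathcal V]\alpha_s/2|k|$ that contains only lower derivatives. By induction, $\|\partial^r\alpha_s\|_{L^2}\le C_r(1+|s|)^r/|k|$ for $|k|\geq1$. Sobolev's inequality then gives $\|\alpha_s-1\|_\infty\le C(1+|s|)^d/|k|$.

Let $\chi$ be smooth and supported in $(-\epsilon,\epsilon)$, with $\chi(0)=1$. Integrating $\alpha_s$ against the rapidly decreasing Fourier transform of $\chi$, we get
\begin{equation}
\psi_k\equiv\chi(h_{|k|})\left[w^{-1/2}e^{ik\cdot y}\right]=w^{-1/2}e^{ik\cdot y}+O(1/|k|)~,
\end{equation}
uniformly on $T$. The sum $\Psi_k=\sum_{g\in\Gamma'}\psi_k\circ g$ is a combination of modes of the tower with masses within $2\epsilon$ of $|k|$.

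Fix $q\neq0$ in the dual lattice. Choose $k_0$ in the same lattice with $q\cdot k_0>0$ and with all the vectors $O_g^Tk_0$ distinct. Take $6\epsilon<q\cdot\hat k_0$ and $k=Nk_0$. As $N\to\infty$,
\begin{equation}
\int_T d^dy\;w\,\Psi_k^2\,\overline{\Psi_{2k+q}}\;\longrightarrow\;|\Gamma'|\int_Td^dy\;w^{-1/2}e^{-iq\cdot y}~.
\label{fourier}
\end{equation}
Indeed, the term labeled by $g_1,g_2,g_3$ oscillates with wave vector $N(O_{g_1}^T+O_{g_2}^T-2O_{g_3}^T)k_0+O(1)$. The vectors $O_g^Tk_0$ have equal length, so this stays bounded only if $g_1=g_2=g_3$. The other terms drop out by the Riemann-Lebesgue lemma.

On the other hand, $|2k+q|-2|k|\to q\cdot\hat k_0>6\epsilon$. For a stable tower, the left-hand side of Eq.~(\ref{fourier}) is therefore zero at large $N$. All Fourier coefficients of $w^{-1/2}$ with $q\neq0$ vanish, so $w$ is constant. \done

\subsection{A Solvable Family in Six Dimensions}

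The following example shows how far the hypotheses can be changed. On the sphere take $P=-\nabla^2_{\rm round}-\varepsilon\,\partial_\varphi^2$, with $\varepsilon>-1$. This has the form (\ref{P}) with
\begin{equation}
\gamma=d\vartheta^2+\frac{\sin^2\vartheta\,d\varphi^2}{1+\varepsilon\sin^2\vartheta}~,\qquad
w\propto\sqrt{1+\varepsilon\sin^2\vartheta}~.
\end{equation}
(For $\varepsilon\ge0$ these metrics appear in~\cite{Szoke}.) The Gaussian curvature is $(1+\varepsilon+2\varepsilon\cos^2\vartheta)/(1+\varepsilon\sin^2\vartheta)^2$. The modes are the ordinary spherical harmonics $Y_{ln}$, with
\begin{equation}
m^2=\lambda^2+\varepsilon n^2~,\qquad\lambda=\sqrt{l(l+1)}~.
\end{equation}
At a non-zero vertex, the three values of $\lambda$ obey the triangle inequalities, and so do those of $|n|$.
\begin{itemize}
\item For $\varepsilon>0$, $m$ is the length of the vector $(\lambda,\sqrt\varepsilon\,|n|)$, so the tower is stable. With positive curvature, stability is therefore compatible with warping.
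\item For $\varepsilon<0$, the channel $(2l,0)\to(l,l)+(l,-l)$ has a non-zero coupling, and it is open when $l>1/(2|\varepsilon|)$. The curvature is positive for $\varepsilon>-\frac13$. The conditions of Theorem 1 are therefore not sufficient for stability.
\item For $-1<\varepsilon<-\frac13$, the curvature is negative at the poles. Yet $m$ is a Lipschitz function of $(\lambda,|n|)$ on $|n|\le\lambda$, and $\lambda\le m/\sqrt{1+\varepsilon}$, so all vertices obey $|m_k-m_j|\le Cm_i$. The condition $K(m)/m\to1$ cannot be relaxed to $K(m)=O(m)$.
\end{itemize}

\section{Part 4: The Stable Backgrounds in Five Dimensions}

For $d=1$ there is no internal curvature, and the question concerns $w$ alone. Let $z$ be the conformal coordinate, so that $\gamma=dz^2$. We assume that its range is finite and choose units in which $X=(0,\pi)$. Then
\begin{equation}
-Pf=f''+\beta f'~,\qquad\beta\equiv w'/w~.
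\end{equation}
The weight $w$ is smooth, positive and integrable on the open interval, but may vanish or diverge at the ends. We take $(+,+)$ boundary conditions, defined by the quadratic form $\int dz\,w|f'|^2$ with no constraint at the ends. The modes then satisfy $wf'\to0$ at both ends, and $f_0=1$.

\begin{result}{Theorem 3}
The tower satisfies assumptions i) and ii) and is stable if and only if, with $x=\cos z$,
\begin{equation}
w\propto\frac{(1-x)^a(1+x)^b}{\prod_{j=1}^N(x-x_j)^{2\nu_j}}
\label{w5}
\end{equation}
for some $N\ge0$, where:
\begin{enumerate}
\item[1)] the $\nu_j$ are positive integers, the $x_j=\cos z_j$ are distinct complex numbers outside $[-1,1]$, and the set of pairs $(x_j,\nu_j)$ is closed under complex conjugation;
\item[2)] $a,b>-\frac12$, and $s\equiv a+b-2\sum_j\nu_j\ge0$;
\item[3)] for each $j$, $\;\beta(z_j+u)+\beta(z_j-u)=O(u^{2\nu_j})$ as $u\to0$.
\end{enumerate}
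The modes are then polynomials in $x$, and a mode of degree $n$ has $m^2=n(n+s)$.
\end{result}

\subsection{Local Analysis}

Assume i), ii) and stability. Then $\A$ is an algebra containing the constants and preserved by $P$. Since $P(fg)=fPg+gPf-2f'g'$, it contains $f'g'$ whenever it contains $f$ and $g$. By Lemma 1, every $f\in\A_m$ is an entire function of $z$, with
\begin{equation}
|f(z)|\le\|f\|_\infty\,e^{m|\im z|}~.
\label{type5}
\end{equation}
In particular, $\beta=-(f_1''+m_1^2f_1)/f_1'$ is meromorphic in the complex plane.

Fix any complex $z_0$ and put $u=z-z_0$. By an \textit{order} we mean the order of vanishing at $u=0$ of a non-zero element of $\A$. Let $g\in\A$ have the least positive order, $r$. Then $(g')^2\in\A$ has order $2r-2$.

\head{a) The poles of $\beta$ are simple}

If $\beta$ had a pole of order $k\ge2$, then $P$ would lower every positive order by exactly $k+1$. Orders cannot become negative, so all of them would be multiples of $k+1\ge3$. This is impossible for both $r$ and $2r-2$. Thus $\beta=c/u+O(1)$, and for an element of order $n\geq1$,
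\begin{equation}
-P(u^n+\cdots)=n(n-1+c)\,u^{n-2}+\cdots~.
\label{indicial}
\end{equation}

\head{b) If all orders are even, every $f\in\A$ is even in $u$}

Suppose not. Let $\delta$ be the smallest gap, over all of $\A$, between the order of an element and the exponent of its first odd term. An element of order $n$ can be normalized as
\begin{equation}
f=u^n\left[1+(\text{even powers})+\kappa\,u^\delta+O(u^{\delta+1})\right]~.
\end{equation}
The coefficient $\kappa$ depends only on $n$, since otherwise the difference of two such elements would have a smaller gap. Comparing $f^r$ with $g^n$ then shows that $\kappa=\lambda n$ for a single constant $\lambda$.

For $(g')^2$, direct computation gives $\kappa=2\lambda(r+\delta)$. This must equal $\lambda(2r-2)$, so $\lambda=0$. Then no element has gap $\delta$, which is a contradiction.

\head{c) If there is an odd order}

Let $2\nu+1$ be the least odd order. Since $P$ cannot lower it by two, Eq.~(\ref{indicial}) gives $c=-2\nu$.

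Suppose $\nu\ge1$. Then $P$ lowers each positive even order by two, so there is an element $\xi=u^2+\cdots$ in $\A$. By successively subtracting powers of $\xi$, we can write any $f\in\A$ as a polynomial in $\xi$ plus $O(u^{2\nu+1})$. In particular,
\begin{equation}
(\xi')^2=4\xi+(\text{higher powers of }\xi)+O(u^{2\nu+1})~.
\end{equation}
If the first odd term of $\xi$ were $\kappa u^j$ with $3\le j<2\nu+1$, the coefficient of $u^j$ would give $4j\kappa=4\kappa$. This is impossible. Hence, for $\xi$ and therefore for every $f\in\A$,
\begin{equation}
f(z_0+u)-f(z_0-u)=O(u^{2\nu+1})~.
\label{quasi}
\end{equation}

Finally, split $\xi$ and $\beta$ into even and odd parts in $u$. The odd part of $-P\xi$ is
\begin{equation}
\left(\xi_{\rm odd}''+\beta_{\rm odd}\,\xi_{\rm odd}'\right)+\beta_{\rm even}\,\xi_{\rm even}'~.
\label{oddpart}
\end{equation}
The bracket is $O(u^{2\nu+1})$, because its $u^{2\nu-1}$ term cancels for $c=-2\nu$. The total is $O(u^{2\nu+1})$ by Eq.~(\ref{quasi}). Since $\xi'_{\rm even}=2u+\cdots$, we find
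\begin{equation}
\beta_{\rm even}=O(u^{2\nu})~.
\label{locus}
\end{equation}

\subsection{Proof of Theorem 3}

\head{Necessity}

At $z_0=0$ or $\pi$ we have $w\sim|u|^c$, and integrability requires $c>-1$. By c), an odd order is then possible only if $\nu=0$ and $c=0$. In that case $w$ has a finite non-zero limit, and an element of order one violates $wf'\to0$. So all orders at the ends are even.

By b), every $f\in\A$ is even about both $0$ and $\pi$, and hence $2\pi$-periodic. Together with Eq.~(\ref{type5}), this makes every $f\in\A_m$ a polynomial $F(x)$ of degree at most $m$. In this variable,
\begin{equation}
-Pf=(1-x^2)F_{xx}-xF_x+(1-x^2)\,(\ln w)_x\,F_x~.
\label{Px}
\end{equation}
Applying this to the first massive mode shows that $(\ln w)_x$ is a real rational function that is $O(1/x)$ at infinity. It has no poles in $(-1,1)$, and by a) all its poles are simple.

Consider a pole $x_j=\cos z_j$ outside $[-1,1]$, so that $z_j$ is not real. If all orders at $z_j$ were even, b) would give every mode the second period $2z_j$. An entire doubly periodic function is constant, so this cannot happen. Thus c) applies. The residue is $-2\nu_j$ with $\nu_j\ge1$, and Eq.~(\ref{locus}) is condition 3).

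Integrating $(\ln w)_x$ gives Eq.~(\ref{w5}), and integrability in $z$ gives $a,b>-\frac12$. The highest power of $x$ in Eq.~(\ref{Px}) shows that a mode of degree $n$ has $m^2=n(n+s)$. Since $n\le m$, we have $s\ge0$.

\head{Sufficiency}

Given such a $w$, let $\mathcal Q$ be the set of polynomials in $x$ that obey Eq.~(\ref{quasi}) at each $z_j$, with $\nu=\nu_j$. This is an algebra, closed under complex conjugation. It contains all multiples of $\prod_j(x-x_j)^{2\nu_j}$, which has no zero on $[-1,1]$. Hence $\mathcal Q$ is dense in $L^2(d\mu)$.

For $f\in\mathcal Q$ we have $f'(z_j)=0$. By Eq.~(\ref{Px}), $Pf$ is then a polynomial of no higher degree. Condition 3) and the decomposition (\ref{oddpart}), with $f$ in place of $\xi$, show that $Pf\in\mathcal Q$.

Next we check the boundary conditions. Near $z=0$ we have $wf'=O(z^{2a+1})$. Any $h$ with finite $\int w|h'|^2$ obeys $|h(z)|\le C+C\big(\int_z^1dz'/w\big)^{1/2}$. So the surface term $wf'h$ vanishes at $z=0$, and likewise at $z=\pi$. Thus $\mathcal Q$ lies in the domain of the self-adjoint operator $P$.

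We can now diagonalize $P$ on the elements of $\mathcal Q$ of degree at most $n$, for each $n$. This gives a complete set of real modes, one for each degree that occurs in $\mathcal Q$, with $m=\sqrt{n(n+s)}$. The product of modes of degrees $n$ and $n'$ is a combination of modes of degree at most $n+n'$. For $s\ge0$ the function $\sqrt{n(n+s)}$ is increasing and subadditive, so the tower is stable.

It remains to verify ii). The sum in Eq.~(\ref{tame}) is the maximum of $|f(y)|^2/\|f\|^2$ over $f\in\A_m$. Such an $f$ is a cosine polynomial of degree at most $m$, so Bernstein's inequality gives $|f'|\le m\|f\|_\infty$. Hence $|f|\ge\frac12\|f\|_\infty$ on a subinterval of length $1/(2+2m)$. The $\mu$-measure of that subinterval is bounded below by a constant times an inverse power of $1+m$, which proves Eq.~(\ref{tame}). \done

\subsection{Sample Backgrounds}

\medskip\noindent\underline{Two regular branes}: if $w$ is finite and non-zero at both ends, then $a=b=0$. The condition $s\ge0$ forces $N=0$, so $w$ is constant. Every such interval with non-constant $w$, including the Randall-Sundrum model~\cite{RS} and its backreacted versions, has an unstable tower.

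\medskip\noindent\underline{Jacobi walls}: for $N=0$ we have $w\propto\sin^{2a}(z/2)\cos^{2b}(z/2)$ with $a+b\ge0$. The modes are the classical Jacobi polynomials.

\medskip\noindent\underline{Exceptional walls}: when all $\nu_j=1$, condition 3) says that the constant term of $\beta$ at each $z_j$ vanishes. Explicitly,
\begin{equation}
b-a-(a+b-1)\,x_j=2(1-x_j^2)\sum_{k\neq j}\frac1{x_j-x_k}~.
\end{equation}
For $N=1$ this gives $x_1=(b-a)/(a+b-1)$. The choice $a=0$, $b=2$ has $x_1=2$ and $s=0$, so that
\begin{equation}
w\propto\frac1{\left[1+3\tan^2(z/2)\right]^2}~,\qquad m=0,\,2,\,3,\,4,\dots
\end{equation}
Here $\mathcal Q$ consists of the polynomials with $F_x(2)=0$, and the first massive mode is proportional to $(x-2)^2-\frac32$. For a gauge field $e^A\propto1/w$, which is convex in $z$. This is the null energy condition, equivalent to convexity of $A$ in the proper distance. The background has a regular brane at $z=0$ and a soft wall at $z=\pi$. Its gauge tower is stable, and has exactly the UED masses except that level one is absent.

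\head{What Remains Open?}

Our results concern tree-level vertices of the two-derivative action, and the whole infinite tower. Where they exclude stability, they prove that open channels with non-zero couplings exist. They do not give the widths, nor the level at which the first such channel appears, which in a given model could lie above the cutoff. For $d\ge2$, we have settled all spaces covered by Theorem 2 and excluded every space with a negatively curved plane. A full list of the stable spaces of positive scalar curvature is not obtained here.

\end{document}
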